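\documentclass[11pt]{cernrep}
\usepackage{amsmath}
\begin{document}

\title{QCD Factorization and Odd Power Corrections in Proton-Nucleus Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
The nuclear-size-enhanced corrections to inclusive hadron production
are analyzed to all powers at one loop, in the limit of coherent
re-scattering. They do not form the series in $A^{1/3}/p_T^2$ that
all-power collinear factorization requires. There is a second series,
of odd powers, which starts at $\alpha_s A^{1/6}/p_T$. It is derived in
closed form for all parton channels and any number of colors. Its first
term is the sum of a rapidity shift and a conversion between quarks
and gluons.
\end{abstract}

Predictions of perturbative QCD for nuclear collisions rest on
factorization. At leading power, the cross section for a hadron $h$ of
large transverse momentum $p_T$ is a convolution of a calculable hard
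part with two parton distributions $f$ and a fragmentation function $D$
\cite{CSS}. Re-scattering in a nucleus of mass number $A$ is a power
correction \cite{QS}, which can be enhanced by the nuclear size
\cite{LQS}. It was argued in Ref.~\cite{Qiu} that the enhanced
corrections in proton-nucleus collisions factorize to all powers,
\begin{equation}
\frac{d\sigma_{pA\to h}}{dy\,d^2p_T}\sim
\sum_{n\ge1}\sum_{ab}
f_{a/p}\otimes D_{h/b}\otimes T^{(2n)}_A\otimes
\hat\sigma^{(2n)}_{a\to b}\, .
\label{twist}
\end{equation}
Here $T^{(2n)}_A$ is a collinear matrix element of $2n$ parton fields,
and $\hat\sigma^{(2n)}$ does not depend on the target. By dimensional
analysis, the $n$th term is $p_T^{-2n-2}$ times logarithms and
functions of momentum fractions. The expansion parameter is
$Q_s^2/p_T^2$, where the saturation scale $Q_s$ grows as $A^{1/6}$.

Later work supports this picture. A class of tree-level terms was
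summed to all powers \cite{QV}. Twist-4 factorization was verified at
one loop for transverse momentum broadening \cite{KWWX} and for
one-point correlators in electron-ion collisions \cite{EKX}. For direct
photons at lowest order, the twist expansion was matched to the color
glass condensate through twist 4 \cite{Fu}; see Ref.~\cite{review} for
a review. For hadrons, the one-loop cross section is known to all
orders in coherent re-scattering \cite{CXY}. Its leading power matches
collinear factorization, and the rest has been expected to be a series
in $Q_s^2/p_T^2$ \cite{SXYZ}.

On the other hand, Arleo, Peign\'e and Sami found that coherent
medium-induced radiation carries an energy fraction of order
$\alpha_sQ_s/p_T$ \cite{APS}. The spectrum of this fully coherent
energy loss is known for forward scattering \cite{PAK,MPP} and for all
$2\to2$ channels \cite{JPW}, and it has been applied to light hadrons
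\cite{ACP}. This is the closest earlier work, and the $1/p_T$ scaling
is due to those authors. Their spectrum, however, describes gluons too
soft to alter the hard scattering, so it does not determine the $1/p_T$
term of the cross section. Transverse recoil and soft quarks
\cite{NLP} enter at the same order, and in other inclusive observables
the linear terms cancel once all contributions are added \cite{linear}.

Here we settle the question at one loop in the coherent limit. We show
that the linear term does not cancel, so that Eq.~(\ref{twist}) fails
in this limit, and we derive all the odd powers that it omits.

Let the coherent limit be $s\to\infty$ at fixed $p_T$ and fixed
$\tau=p_Te^y/\sqrt s$, with $y$ the hadron's rapidity. Each parton
from the proton then crosses the nucleus at a fixed transverse
position. The cross section per unit transverse area is \cite{CXY}
\begin{equation}
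\frac{d\sigma_{pA\to h}}{dS_\perp\,dy\,d^2p_T}
=\sum_b\int_\tau^1\frac{dz}{z^2}\,D_{h/b}(z)\,N_b(x,k)\, ,
\qquad x=\frac{\tau}{z}\, ,\quad k=\frac{p_T}{z}\, ,
\label{hadron}
\end{equation}
where $N_b$ is the yield of partons of type $b$. We write
$X_a(x)=xf_{a/p}(x)$, and take it to be smooth for $x>0$ and zero for
$x\ge1$. Any fixed number of terms below needs only finitely many of
its derivatives.

To isolate the size-enhanced terms we use the standard Gaussian model,
in which independent nucleons each exchange two gluons with the
projectile \cite{MV}. Since the hard parts in Eq.~(\ref{twist}) are
the same for all targets, one target is enough to test it. For a parton
of Casimir $C$, the correlator of two Wilson lines and the distribution
of the transverse kick are
\begin{equation}
S_C(r)=e^{-C\,\Gamma(r)}\, ,\qquad
F_C(q)=\int\frac{d^2r}{(2\pi)^2}\,e^{-iq\cdot r}S_C(r)\, .
\end{equation}
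For screened Coulomb scattering \cite{GW},
\begin{equation}
\Gamma(r)=\lambda_A^2\int d^2q\,\frac{1-e^{iq\cdot r}}{(q^2+m^2)^2}
=\frac{\pi\lambda_A^2}{m^2}\,\big[1-mrK_1(mr)\big]\, ,
\qquad \lambda_A^2\propto A^{1/3}.
\label{Gamma}
\end{equation}
The derivation uses only three properties of this radial function. It
is smooth for $r>0$. It approaches a constant faster than any power,
together with its derivatives. At $r=0$ it has a termwise
differentiable expansion in $r^{2n}\ln^jr$, with $n\ge1$.

For any real $C$, it follows that $F_C$ is a multiple of $\delta^2(q)$
plus a smooth function. The tail of that function is fixed by the
logarithms at $r=0$, and is Moli\`ere's series \cite{Moliere},
\begin{equation}
F_C(q)\sim{\cal F}_C(q^2)=\frac{C\lambda_A^2}{q^4}
+\sum_{n\ge3}\frac{p_n(\ln q^2)}{q^{2n}}\, ,
\label{Moliere}
\end{equation}
with polynomials $p_n$. This series may be differentiated term by term.

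Consider now the splitting $a\to b+c$, in which $b$ takes the momentum
fraction $\xi$, and let $\bar\xi=1-\xi$. A splitting before the
nucleus interferes with one after it. The nucleus then sees $b$ and $c$
in the amplitude and $a$ in its conjugate, in an overall color singlet.
Color conservation fixes the product of any two of the three charges,
so the correlator is \cite{three}
\begin{gather}
S_3(r_{ab},r_{bc},r_{ac})=S_{C_1}(r_{ab})\,S_{C_2}(r_{bc})\,S_{C_3}(r_{ac})\, ,
\label{S3}\\
C_1=\frac{C_a+C_b-C_c}{2}\, ,\qquad
C_2=\frac{C_b+C_c-C_a}{2}\, ,\qquad
C_3=\frac{C_a+C_c-C_b}{2}\, .
\nonumber
\end{gather}
Let $K(u)=u/u^2$ for a transverse vector $u$, and let $P_{ba}$ be the
unregularized splitting functions, including their color factors. The
one-loop yield is
\begin{equation}
N_b=X_b(x)F_{C_b}(k)+\frac{\alpha_s}{2\pi^2}\sum_a\bigg[
\int_x^{1-\epsilon}\!\!d\xi\,P_{ba}(\xi)X_a\Big(\frac{x}{\xi}\Big)R_{ba}
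-X_b(x)\int_{1/2}^{1-\epsilon}\!\!d\xi\,P_{ab}(\xi)V_{ab}\bigg],
\label{oneloop}
\end{equation}
where the real and virtual kernels are
\begin{align}
R_{ba}&=\int\frac{d^2u\,d^2u'}{(2\pi)^2}\,e^{-ik\cdot(u-u')}K(u)\cdot K(u')
\Big[S_{C_b}(u-u')+S_{C_a}(\xi u-\xi u')
\nonumber\\
&\hspace{3.2cm}
-S_3(u-\xi u',u,\xi u')-S_3(u'-\xi u,u',\xi u)\Big],
\label{Rx}\\
V_{ba}&=2\int\frac{d^2r}{(2\pi)^2}\,e^{-ik\cdot r}\int\frac{d^2u}{u^2}
\Big[S_{C_a}(r)-S_3(r+\bar\xi u,u,r-\xi u)\Big].
\label{Vx}
\end{align}
For $q\to qg$ these are Eq.~(11) of Ref.~\cite{CXY}, integrated over
the gluon, and its Eq.~(18). The other channels have the same form,
because the spin-averaged product of splitting wave functions is always
proportional to $P_{ba}(\xi)K(u)\cdot K(u')$. We have labeled each
virtual splitting by its more energetic daughter, which counts it once.
The cutoff $\epsilon$ regulates the rapidity divergence. Until further
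notice we drop terms that vanish as $\epsilon\to0$.

Write each factor of Eq.~(\ref{S3}) as a Fourier integral. Let
$\langle\cdots\rangle$ denote the average over three independent kicks
$q_i$ with weights $F_{C_i}(q_i)$. A weight with $C_i=-1/(2N_c)$ is not
positive, but it is normalized and absolutely integrable, which is all
we need. The $u$ and $u'$ integrals are now elementary. After the
collinear divergences are absorbed into $f$ and $D$ at a scale $\mu$,
\begin{align}
R_{ba}&=L_b(k)+\xi^{-2}L_a(k/\xi)
-2\,\big\langle K(k-q_1-q_2)\cdot K(k-\xi q_1-\xi q_3)\big\rangle\, ,
\label{R}\\
V_{ba}&=2\pi\Big\langle\delta^2(k-q_1-q_3)\,
\ln\frac{|\bar\xi k+q_2-q_3|^2}{\mu^2}\Big\rangle\, .
\label{V}
\end{align}
Here $L_b$ is the Fourier transform of
$\pi S_{C_b}(r)\ln(4e^{-2\gamma_E}/\mu^2r^2)$. We omit
scheme-dependent multiples of $F_{C_b}(k)$ and $F_{C_a}(k/\xi)$, which
by Eq.~(\ref{Moliere}) contain no odd powers.

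Let a quantity be called {\it even} if it has an asymptotic expansion
at large $k$ in even powers of $k$, each multiplied by a polynomial in
$\ln k$. Equation~(\ref{twist}) can supply only even terms in the
coherent limit. Its remaining dependence on $k$ is through the nuclear
momentum fraction $x_A=k^2/(xs)$, which cannot produce an odd power
independent of $s$.

To state the result, treat transverse vectors as complex numbers, with
$k$ real and positive, and set
\begin{equation}
w_i=q_i/k\, ,\qquad \ell=q_3-q_2\, ,\qquad w=\ell/k\, .
\end{equation}
Since $C_2+C_3=C_c$, the vector $\ell$ is distributed as the kick of
the unobserved parton. For each splitting define
\begin{align}
G^R_{ba}&=\frac{X_a(x+xt)}{1+t}\,P_{ba}\Big(\frac{1}{1+t}\Big)\,
{\rm Re}\,{\cal F}_{C_1}\big(k^2(1-w_2)(1+t-\bar w_3)\big)\, ,
\label{GR}\\
G^V_{ba}&=X_a(x)\,P_{ba}(1-t)\,{\cal F}_{C_1}\big(k^2|1-w_3|^2\big)\, .
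\label{GV}
\end{align}
Expand these in powers of $t$, $w_i$ and $\bar w_i$, and let $\Omega$
be the linear substitution
\begin{equation}
\Omega[t^{n}]=\frac{\pi\,{\rm sgn}({\rm Im}\,w)}{n+1}\,{\rm Im}(w^{n+1})
\quad(n\ge0)\, ,\qquad
\Omega[t^{-1}]=-\pi\arctan\frac{{\rm Re}\,w}{|{\rm Im}\,w|}\, ,
\label{Omega}
\end{equation}
both taken to be zero at $w=0$. We shall prove that, to all powers of
$1/k$ at fixed $A$,
\begin{equation}
N_b\sim N_b^{\rm even}+N_b^{\rm odd}\, ,\qquad
N_b^{\rm odd}=\frac{\alpha_s}{\pi}\sum_a
\Big(\big\langle\Omega[G^R_{ba}]\big\rangle
-\big\langle\Omega[G^V_{ab}]\big\rangle\Big).
\label{main}
\end{equation}
Here $N_b^{\rm even}$ is even and contains all the dependence on
$\ln\epsilon$. Each term of $N_b^{\rm odd}$ is a product of a
derivative of the twist-2 distribution $X_a$, a derivative of the hard
scattering tail ${\cal F}_{C_1}$, and a soft nuclear moment
$k^{-d}\langle H_d(q_2,q_3)\rangle$. The function $H_d$ is homogeneous
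of degree $d$, and only odd $d$ survive the average. The moments with
$d=1$ converge. Higher ones are defined by their finite parts, as
explained in step (e) below.

The terms with $d=1$ are
\begin{equation}
N_b^{(1)}=\frac{2\alpha_s}{\pi k}\bigg[
2C_b\,\kappa_g\,{\cal F}_{C_b-N_c/2}(k^2)\,x\frac{dX_b}{dx}
+\kappa_q\,{\cal F}_{N_c/2}(k^2)\,\Delta_b\bigg],
\label{linear}
\end{equation}
where, with $q$ running over quarks and antiquarks,
\begin{equation}
\Delta_q=\tfrac12X_g-C_FX_q\, ,\qquad
\Delta_g=-\sum_q\Delta_q\, ,\qquad
\kappa_c=\langle|\ell|\rangle=\int_0^\infty\frac{dr}{r^2}\,\big[1-S_{C_c}(r)\big].
\label{kappa}
\end{equation}
The last equality follows from
$\int_0^\infty dr\,[1-J_0(|\ell|r)]/r^2=|\ell|$. In particular, the
leading odd power is
\begin{equation}
N_b^{\rm odd}=\frac{\alpha_s\lambda_A^2}{\pi k^5}\bigg[
2C_b(2C_b-N_c)\,\kappa_g\,x\frac{dX_b}{dx}+N_c\,\kappa_q\,\Delta_b\bigg],
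\label{leading}
\end{equation}
up to $k^{-7}$ times logarithms.

The derivation has five steps: (a) separating soft from hard kicks,
(b) locating the one region that can give odd powers, (c) integrating
over its hard kick, (d) integrating over the momentum fraction, and
(e) averaging over its soft kicks. All estimates are uniform for
$\tau\le x\le1$, so the $z$ integral in Eq.~(\ref{hadron}) may be done
term by term.

(a) The weight of $w_i$ is $\rho_i(w_i)=k^2F_{C_i}(kw_i)$. Let $\theta$
be a smooth radial cutoff, equal to one inside radius $1/16$ and to
zero outside radius $1/8$. Call $\theta\rho_i$ soft and
$(1-\theta)\rho_i$ hard.

By Eq.~(\ref{Moliere}), a hard weight is a smooth function that is
even, together with all its derivatives. Its coefficients and
remainders fall faster than $|w_i|^{-3}$. Its convolution with $K$, or
with a logarithm, is therefore smooth and even.

The integral of a soft weight against a smooth function $\phi$ is also
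even. Indeed, it equals the integral of $\exp[-C_i\Gamma(r/k)]$ against
the rapidly decreasing Fourier transform of $\theta\phi$, and the
exponential expands in $(r/k)^{2n}\ln^j(r/k)$. A given number of terms
requires only finitely many derivatives of $\phi$.

Thus a contribution is even if it is smooth in the soft kicks once the
hard ones have been integrated. The functions $L_a$ and $L_b$ are even
for the same reason as $F_C$.

(b) In the real term put $t=\bar\xi/\xi$. The average in Eq.~(\ref{R})
becomes
\begin{equation}
\frac{1+t}{k^2}\,\big\langle K(1-w_1-w_2)\cdot K(1+t-w_1-w_3)\big\rangle\, .
\label{KK}
\end{equation}
Suppose that $w_1$ is soft. If $w_2$ is soft, the first factor is
nonsingular. If $w_2$ is hard, the first factor is smoothed by the
$w_2$ integral. The same holds for the second factor and $w_3$. Suppose
next that $w_1$ and one other kick are hard. The integral over that
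other kick smooths one factor, and the integral over $w_1$ then smooths
the other.

In the virtual term put $t=\bar\xi\le1/2$. Apart from the even term
$2\pi F_{C_a}(k)\ln(k^2/\mu^2)$, Eq.~(\ref{V}) is
\begin{equation}
\frac{2\pi}{k^2}\,\big\langle\delta^2(1-w_1-w_3)\,\ln|t-w|^2\big\rangle\, .
\label{Vlog}
\end{equation}
If $w_2$ is hard, its integral smooths the logarithm. If $w_2$ and
$w_1$ are soft, then $|w|\ge3/4$ and the logarithm is nonsingular. If
$w_1$ and $w_3$ are hard, the integral over $w_3$ smooths it.

All these contributions are even and smooth in $t$, down to $t=0$. The
splitting functions have at most a simple pole there, so the $t$
integral gives an even term plus $\ln\epsilon$ times an even term. In
both kernels the only region left is that of hard $w_1$ and soft $w_2$
and $w_3$. There $|w|\le1/4$.

(c) In this region the $w_1$ integral of Eq.~(\ref{KK}) is
\begin{equation}
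J={\rm Re}\int d^2u\,\frac{\rho(u)}{(u-\beta)(\bar u-\bar\beta')}\, ,
\qquad \beta=1-w_2\, ,\quad\beta'=1+t-w_3\, ,
\end{equation}
where $\rho$ is the hard part of $\rho_1$ and $\beta'-\beta=t-w$. For
$t\ge1/2$ the two singularities are separated, and $J$ is smooth. For
$t\le1/2$ and any integer $M\ge2$, we claim that
\begin{equation}
J=-\pi\ln|t-w|^2\;{\rm Re}\sum_{j<M}\frac{(\bar\beta'-\bar\beta)^j}{j!}\,
\frac{\partial^j\rho}{\partial\bar u^j}(\beta)+J_M\, ,
\label{Cauchy}
\end{equation}
where $J_M$ has $M-2$ continuous derivatives in $\beta$ and $\beta'$.

To see this, subtract from $\rho$ its Taylor polynomial of degree $M-1$
at $\beta$, multiplied by a smooth cutoff $\chi(|u-\beta|)$ equal to
one on the unit disc. The difference, divided by $u-\beta$, has $M-2$
continuous derivatives. So has its convolution with the other factor.

Now take a monomial $(u-\beta)^i(\bar u-\bar\beta)^j$ of the
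polynomial. If $i\ge1$, it cancels the first denominator, and its
integral is smooth. If $i=0$, it may be replaced by
$(\bar\beta'-\bar\beta)^j$, because the difference cancels the second
denominator. Finally, the angular integral about $\beta$ gives
\begin{equation}
\int d^2u\,\frac{\chi(|u-\beta|)}{(u-\beta)(\bar u-\bar\beta')}
=2\pi\int_{|\beta'-\beta|}^\infty\frac{dr}{r}\,\chi(r)
=-\pi\ln|\beta'-\beta|^2+{\rm const}\, ,
\end{equation}
which proves Eq.~(\ref{Cauchy}).

By step (a), the contribution of $J_M$ is even to any prescribed order
if $M$ is large enough. Near $\beta$ we have
$\rho(u)\sim k^2{\cal F}_{C_1}(k^2u\bar u)$, so the sum in
Eq.~(\ref{Cauchy}) is the Taylor polynomial of
$k^2{\cal F}_{C_1}(k^2\beta\bar\beta')$ in $\bar\beta'$. In
Eq.~(\ref{Vlog}) the $w_1$ integral is done by the delta function.
Using $|d\xi|=dt/(1+t)^2$ for the real term, we find that the remaining
contributions to Eq.~(\ref{oneloop}) are
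$(\alpha_s/\pi)\langle\Phi\rangle$, with
\begin{equation}
\Phi(W)=\Theta(W)\int_\epsilon^{1/2}dt\;G(t,W)\,\ln|t-w|^2\, .
\label{Phi}
\end{equation}
Here $W=(w_2,w_3)$ and $\Theta=\theta(w_2)\theta(w_3)$, while $G=G^R$
for a real term and $G=-G^V$ for a virtual one. The estimates below are
linear in $G$ and involve finitely many of its derivatives. The even
expansion of $G$ in $k$ may therefore be treated one term at a time.

(d) If $c$ is a quark or an antiquark, $G$ is regular at $t=0$. If $c$
is a gluon, then $a=b$, and we combine the real and virtual terms into
$G=G^R-G^V$. The residue of $G$ at $t=0$ then vanishes at $w=0$, as is
seen from Eqs.~(\ref{GR}) and (\ref{GV}). In both cases
\begin{equation}
G=\sum_{n=-1}^{M-1}G_n(W)\,t^n+t^M\widetilde G(t,W)\, ,
\qquad G_{-1}={\rm Re}\,[w\,g(W)]\, ,
\end{equation}
with smooth $G_n$, $g$ and $\widetilde G$. Up to functions that are
analytic for $|w|<1/2$,
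\begin{align}
\int_0^{1/2}dt\;t^n\ln|t-w|^2&=\frac{2}{n+1}\,{\rm Re}\,\big[w^{n+1}\ln(-w)\big]
\qquad(n\ge0)\, ,
\label{In}\\
\int_\epsilon^{1/2}\frac{dt}{t}\,\ln|t-w|^2&={\rm Re}\,\ln^2(-w)
-\ln\epsilon\,\ln|w|^2\, .
\label{Im}
\end{align}
The first follows by integrating by parts. The second follows from the
inversion formula
${\rm Li}_2(-\zeta)+{\rm Li}_2(-1/\zeta)=-\pi^2/6-\frac12\ln^2\zeta$.

In the term with $\widetilde G$, subtract
$\ln t^2-2\,{\rm Re}\sum_{j=1}^{M-1}(w/t)^j/j$ from the logarithm. The
subtracted expression integrates to a smooth function of $W$. What is
left is $O(|w/t|^M)$ for $t>2|w|$, and the range $t<2|w|$ contributes
$O(|w|^{M+1})$. Its integral is thus $O(|w|^M)$.

Next expand $G_n$ and $g$ about $W=0$. This divides $\Phi/\Theta$ into
three parts. The first is smooth, and its contribution is even. The
second is a finite sum of homogeneous polynomials in $W$, each
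vanishing at $w=0$, times the logarithms in Eqs.~(\ref{In}) and
(\ref{Im}). The third is a remainder whose $j$th derivatives at fixed
$w$ are $O(|W|^{M-j})$.

The weights and $\Theta$ are invariant under $W\to-W$. For a polynomial
of odd degree, only the part of the logarithm that is odd under this
reflection survives:
\begin{equation}
\ln(-w)\to-\frac{i\pi}{2}\,{\rm sgn}({\rm Im}\,w)\, ,\qquad
{\rm Re}\,\ln^2(-w)\to-\pi\arctan\frac{{\rm Re}\,w}{|{\rm Im}\,w|}\, ,\qquad
\ln|w|^2\to0\, .
\end{equation}
Inserted in Eqs.~(\ref{In}) and (\ref{Im}), this is the substitution
$\Omega$. The terms of odd degree are therefore homogeneous functions,
free of logarithms and of $\epsilon$.

(e) The Coulomb tails make high moments diverge, so the last average
needs care. Let $\Psi(W)$ be supported in a bounded shell that excludes
the origin, and be bounded together with its derivatives at fixed $w$.
Then $\langle\Psi\rangle$ is even. To see this, repeat step (a) with a
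cutoff so small that $w_2$ and $w_3$ cannot both be soft on the shell.
Replace a hard one by $w$ as the integration variable. The result is
smooth in the other kick, as required.

Let $H_d$ be one of the homogeneous functions of step (d), and put
\begin{equation}
{\cal M}(k)=\big\langle\theta(q_2/k)\,\theta(q_3/k)\,H_d(q_2,q_3)\big\rangle
=k^d\,\big\langle\Theta(W)H_d(W)\big\rangle\, .
\end{equation}
Then $k\,d{\cal M}/dk=k^d\langle\Psi\rangle$, where
$\Psi=-H_d\,W\!\cdot\partial_W\Theta$ is of the kind just considered.
Integrating in $k$ gives
\begin{equation}
\big\langle\Theta(W)H_d(W)\big\rangle=\frac{\langle H_d\rangle}{k^d}
+\mbox{even}\, ,
\label{fp}
\end{equation}
where $\langle H_d\rangle$ is the constant of integration.

For odd $d$ this constant is the only term of order $k^0$ in
${\cal M}(k)$, and it defines the finite part. It does not depend on
$\theta$, because the difference of two cutoffs is supported in a
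shell. It equals the ordinary average whenever that converges. For even
$d$ the whole of Eq.~(\ref{fp}) is even. This remains true with factors
of $\ln|w|=\ln|\ell|-\ln k$, by the same argument applied to
$H_d\ln^j|\ell|$.

It remains to treat the remainder of step (d). Cut it smoothly into
shells $|W|\approx\eta$, with $\eta=1,\frac12,\frac14,\dots$\,.
Rescaling $W$ by $\eta$ replaces $k$ by $k\eta$. For any $p$, a shell
with $k\eta\ge1$ therefore gives $\eta^M$ times a finite even series in
$k\eta$, with an error $O(\eta^M(k\eta)^{-p})$. The coefficients and
the error constant are bounded uniformly in $\eta$.

For $M>p$ the sums over $\eta$ converge, and the errors add up to
$O(k^{-p})$. Extending the sums of the retained terms to $k\eta<1$
changes them by $O(k^{-M})$, which also bounds the true contribution of
those shells. The remainder is thus even up to $O(k^{-p})$. Since $p$
is arbitrary, this completes the proof of Eq.~(\ref{main}).

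We now extract the terms with $d=1$. Writing $w=|w|e^{i\varphi}$, the
two angular averages needed are
\begin{equation}
\big\langle\Omega[1]\big\rangle=\pi\big\langle|w|\,|\sin\varphi|\big\rangle
=\frac{2\kappa_c}{k}\, ,\qquad
\Big\langle\Omega\Big[\frac{{\rm Re}\,w}{t}\Big]\Big\rangle
=-\frac{2\kappa_c}{k}\int_0^{\pi/2}\!\!d\varphi\,
\Big(\frac{\pi}{2}-\varphi\Big)\cos\varphi=-\frac{2\kappa_c}{k}\, .
\label{angles}
\end{equation}

When $c$ is a gluon, $C_1=C_b-N_c/2$. Both $P_{bb}(1-t)$ and
$P_{bb}(1/(1+t))/(1+t)$ equal $2C_b(1/t-1)+O(t)$. The terms of degree
zero in $t$ and $W$ are therefore
\begin{equation}
G^R_{bb}-G^V_{bb}\to2C_b\bigg[{\cal F}_{C_1}\,x\frac{dX_b}{dx}
+X_b\,k^2\frac{d{\cal F}_{C_1}}{dk^2}\Big(1+\frac{{\rm Re}\,w}{t}\Big)\bigg].
\end{equation}
The second term is the transverse recoil. By Eq.~(\ref{angles}) it
averages to zero, whatever the slope of the hard spectrum. The first
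term gives the first term of Eq.~(\ref{linear}).

When $c$ is a quark or an antiquark, $C_1=N_c/2$, $P_{gq}(1)=C_F$ and
$P_{qg}(1)=1/2$. The real term adds
$2\alpha_s\kappa_qP_{ba}(1)X_a{\cal F}_{N_c/2}/(\pi k)$ to $N_b$, and
the virtual term removes the same amount from $N_a$. The sum over
channels gives the second term of Eq.~(\ref{linear}).

The first term of Eq.~(\ref{leading}) shifts the lowest-order yield, at
fixed $k$, toward lower rapidity by
\begin{equation}
\delta y_b=\frac{2\alpha_s}{\pi}\,(2C_b-N_c)\,\frac{\kappa_g}{k}\, .
\end{equation}
This has the scaling and the color factor of fully coherent energy
loss, including the negative sign for quarks \cite{PAK}. The
cancellation of the recoil shows that a pure rapidity shift is the
entire effect of soft gluons at this order.

The second term is absent from the energy loss spectrum. By shedding a
soft quark or antiquark, a hard quark becomes a gluon of almost the
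same momentum, and conversely. The nucleus adds
$\alpha_sN_c\kappa_q/(\pi k)$ to the probability of the first
conversion and $\alpha_sn_f\kappa_q/(\pi k)$ to that of the second,
for $n_f$ light flavors. Unlike conversion by quark exchange with a
medium \cite{conv}, this needs only gluon exchange, and it persists as
$s\to\infty$. Its contribution to Eq.~(\ref{hadron}) is
\begin{equation}
\frac{\alpha_sN_c\lambda_A^2\kappa_q}{\pi p_T^5}
\int_\tau^1dz\,z^3\sum_q
\Big[C_FX_q(\tau/z)-\tfrac12X_g(\tau/z)\Big]
\Big[D_{h/g}(z)-D_{h/q}(z)\Big].
\label{conversion}
\end{equation}
Both terms only move partons in rapidity or in flavor, as unitarity
suggests. A hadron spectrum is sensitive to both.

The two terms cannot cancel each other. A charge difference such as
$\pi^+-\pi^-$ involves only $N_v=N_q-N_{\bar q}$ and
$X_v=X_q-X_{\bar q}$. Relative to the lowest order,
Eq.~(\ref{leading}) gives
\begin{equation}
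\frac{N_v^{\rm odd}}{X_vF_{C_F}(k)}\simeq-\frac{\alpha_s}{\pi k}
\bigg[N_c\,\kappa_q+\frac{2}{N_c}\,\kappa_g\,\frac{d\ln X_v}{d\ln x}\bigg].
\label{valence}
\end{equation}
The bracket vanishes identically only if $X_v$ is a pure power of $x$,
which $X_v(1)=0$ excludes. The cross section therefore has a nonzero
$p_T^{-5}$ term, and Eq.~(\ref{twist}) has none.

This term is enhanced by the nuclear size. Equation~(\ref{Gamma}) gives
$\Gamma\simeq\frac{\pi}{4}\lambda_A^2r^2\ln(1/m^2r^2)$ at small $r$, so
that for large $A$
\begin{equation}
\kappa_c\simeq\frac{\sqrt\pi}{2}\,Q_{s,c}\, ,\qquad
Q_{s,c}^2=\pi C_c\lambda_A^2\ln\frac{\lambda_A^2}{m^2}\, .
\end{equation}
Up to a logarithm, the relative correction is $\alpha_sA^{1/6}/p_T$.
Separations larger than a nucleon radius $r_N$ contribute at most
$1/r_N$ to Eq.~(\ref{kappa}), so the growth with $A$ comes from short
distances. For $N_c=3$ we have $\kappa_g\simeq\frac32\kappa_q$, and the
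bracket in Eq.~(\ref{valence}) becomes $\kappa_q(3+d\ln X_v/d\ln x)$.
Wherever $X_v$ falls, but more slowly than $x^{-3}$, conversion thus
reverses the sign predicted by energy loss alone.

Equation~(\ref{main}) can be checked to all powers at large $N_c$,
without steps (c) and (d). There the correlator of two dipoles
factorizes, and Eqs.~(19) and (33) of Ref.~\cite{CXY} contain the
virtual term
\begin{equation}
-\frac{\alpha_sN_c}{2\pi}\,X_qF_{C_F}(k)\int_0^1d\xi\,
\frac{1+\xi^2}{(1-\xi)_+}\,\big\langle\ln|\xi-\ell/k|^2\big\rangle\, .
\end{equation}
With $\sigma=|\ell|/k$, the angular average of the logarithm is
$\ln\max(\xi^2,\sigma^2)$. For $\sigma<1$ the part that depends on
$\sigma$ is
\begin{equation}
\int_0^\sigma d\xi\,\frac{1+\xi^2}{1-\xi}\,\ln\frac{\sigma^2}{\xi^2}
=4\,{\rm Li}_2(\sigma)-2\sigma-\frac{\sigma^2}{2}\, .
\end{equation}
Its odd powers give
\begin{equation}
\frac{N_v^{\rm odd}}{X_vF_{C_F}(k)}\sim-\frac{\alpha_sN_c}{\pi}
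\bigg[\frac{\kappa_q}{k}+\sum_{d=3,5,\dots}\frac{2}{d^2}\,
\frac{\langle|\ell|^d\rangle}{k^d}\bigg].
\label{largeN}
\end{equation}
In Eq.~(\ref{main}), the kicks with $C_i=-1/(2N_c)$ vanish in this
limit. Only $G^V_{gq}=C_FX_q{\cal F}_{C_F}(k^2)(1+t^2)/(1-t)$ and its
antiquark counterpart then contribute to $N_v$. The angular average of
$\Omega[t^n]$ is $2\sigma^{n+1}/(n+1)^2$ for even $n$ and zero for odd
$n$, which reproduces Eq.~(\ref{largeN}).

The result also explains why odd powers did not appear in the matching
for direct photons \cite{Fu}. For $q\to\gamma+q$ we have $C_1=0$.
The kick $q_1$ is then never hard, and the odd series vanishes to all
powers. Odd powers arise only when the incoming and the observed parton
both carry color. There is thus no conflict with the Drell-Yan theorem
of Ref.~\cite{QS}.

One may ask whether the linear term is an artifact of taking
$\epsilon\to0$ first. At finite energy, a soft parton is coherent over
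a nucleus of length $L$ only if $t>x_Am_NL\,|\ell|^2/k^2$, with $m_N$
the nucleon mass. At fixed $x_A$ this corresponds to
$\epsilon\propto1/k^2$.

The terms that we dropped are $O(\epsilon/k^4)$ times logarithms. For
the regular terms of step (b), this holds because the $1/k^2$ parts of
Eq.~(\ref{R}) cancel at every $t$. For the pole in Eq.~(\ref{Phi}), it
holds because the residue is $O(|w|/k^4)$ and
${\rm Re}\,{\rm Li}_2(\epsilon/w)=O(\epsilon/|w|)$. The rest of $G$ is
$O(1/k^4)$. A cutoff $\epsilon\propto1/k^2$ therefore leaves the
$k^{-5}$ term unchanged. That term comes from $t\sim Q_s/k$, where the
formation time exceeds that of the hard scattering by a factor $k/Q_s$.
We expect it to survive at finite $x_A$, but we have not computed the
corrections to eikonal propagation.

In conclusion, for a Gaussian nucleus at one loop in the coherent
limit, the size-enhanced corrections to hadron production do not obey
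Eq.~(\ref{twist}). The first correction is of order
$\alpha_sA^{1/6}/p_T$, and at large $p_T$ it exceeds the twist-4 term.
It consists of a rapidity shift, free of recoil, and the flavor
conversion of Eq.~(\ref{conversion}).

A weaker factorization does hold for all the odd powers at this order.
In Eq.~(\ref{main}) the proton and the observed hadron still enter
through twist-2 functions alone. The nucleus enters through its hard
scattering tail and through moments such as $\kappa_q$ and $\kappa_g$,
which involve Wilson lines at finite transverse separation. Whether
this form persists at higher loops and in general $2\to2$ kinematics
remains open.

\end{document}
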